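\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Fb}{\overline{\mathbb{F}}_{p}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{Finiteness of representations of Nori's fundamental group in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,x)$ be a pointed smooth projective curve of genus $g\geq 2$ over a finitely generated field of characteristic $p$. If $p$ is large in terms of $g$ and $n$, we prove that the maximal pro-\'etale quotient of $\pi_{1}^{N}(X,x)$ has only finitely many semisimple representations of rank $n$. The monodromy groups may have order divisible by $p$, and the result extends to varieties of any dimension. In each genus and rank, this settles the characteristic $p$ form of a question of Gasbarri for all but finitely many $p$. The proof shows that Frobenius pullback expands heights on the moduli space of vector bundles, as multiplication by $p$ does on the Jacobian. In particular the \'etale trivializable bundles, which are Zariski dense, have bounded height.
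\end{abstract}
\noindent \textbf{Mathematics Subject Classification (MSC 2020):} 14H60, 14F35, 14G17, 11G50.

\section{Introduction}
Let $X$ be a geometrically connected smooth projective variety over a field $k$, with a point $x\in X(k)$. The representations of Nori's fundamental group scheme $\pi_{1}^{N}(X,x)$ are the essentially finite bundles on $X$ \cite{nori}. Those of its maximal pro-\'etale quotient $\pi_{1}^{N}(X,x)^{et}$ are the bundles trivialized by a finite \'etale cover.

In rank one the essentially finite bundles are the $k$-rational torsion points of the Picard scheme. They are finite in number when $k$ is finitely generated. Gasbarri \cite{gasbarri} asked whether finiteness holds in every rank for curves over number fields. Yi \cite{yi} proved that it does, for all $X$ over sub-$p$-adic fields. Over finitely generated fields of characteristic $p$, Yi obtained finiteness for the maximal prime-to-$p$ quotient of $\pi_{1}^{N}(X,x)$. In both cases a theorem of Jordan type makes the monodromy abelian on a fixed cover, and the problem goes back to torsion points.

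This reduction is unavailable once $p$ may divide the order of the monodromy, since $\GL_{n}$ then contains all the groups $\mathrm{SL}_{n}(\mathbb{F}_{p^{f}})$. The difference is visible in the moduli space of a curve of genus $\geq2$. In rank $\geq 2$ the bundles with prime-to-$p$ monodromy are not Zariski dense \cite{weissmann}, whereas the \'etale trivializable bundles are dense \cite{dm}.

Two adjustments to the question are needed in characteristic $p$. First, one should count semisimple representations. Indeed, a quotient $(\mathbb{Z}/p)^{2}$ has the pairwise non-isomorphic representations $(a,b)\mapsto\left(\begin{smallmatrix}1&a+tb\\0&1\end{smallmatrix}\right)$ for $t\in k$. Second, infinitesimal monodromy has to be set aside, because stable bundles trivialized by a power of Frobenius can move in families \cite{pauly}. We answer the question that remains when $p$ is large.

We say that $X$ has a \emph{generating curve of genus $g$} if there is a morphism to $X_{\kb}$ from a smooth projective curve of genus $g$ which is surjective on \'etale fundamental groups. A curve generates itself, and by the Lefschetz theorem every $X$ has a generating curve of some genus $g\geq2$.

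\begin{thm}[Corollary \ref{main_cor}]\label{intro_1}
For $g\geq2$ and $n\geq1$ there is an integer $p_{0}(g,n)$ with the following property. Let $k$ be a finitely generated field of characteristic $p\geq p_{0}(g,n)$. Let $(X,x)$ be a pointed geometrically connected smooth projective variety over $k$ with a generating curve of genus $g$.
\begin{enumerate}
\item Up to isomorphism, $\pi_{1}^{N}(X,x)^{et}$ has only finitely many semisimple representations of rank $n$.
\item There is a single finite \'etale cover of $X$ on which every essentially finite bundle of rank $n$ on $X$ is trivialized by a power of Frobenius.
\end{enumerate}
\end{thm}

The bound $p_{0}(g,n)$ does not depend on $k$ or $X$. Theorem \ref{intro_1} follows from a non-abelian version of the relation $h(pP)\approx p^{2}h(P)$ on a Jacobian. Here $F$ is the absolute Frobenius, and $h$ is the Weil height on the moduli space of semistable bundles for the embedding fixed in Section \ref{main}.

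\begin{thm}[Theorem \ref{height_thm}, Corollary \ref{bounded}]\label{intro_2}
There is a constant $C=C(g,n)<p_{0}(g,n)$ with the following property. For every curve $X$ of genus $g$ over a finitely generated field $k$ of characteristic $p\geq p_{0}(g,n)$, there is a constant $c$ such that
\[p^{2}h(\E)\leq C\,h(F^{*}\E)+c\]
for all bundles $\E$ of rank $n$ and degree $0$ on $X_{\kb}$ with $F^{*}\E$ polystable. Consequently the \'etale trivializable bundles of rank $n$ on $X_{\kb}$ have bounded height.
\end{thm}

The usual functoriality of heights does not give this inequality. Frobenius pullback can destroy semistability, so it is only a rational self-map of the moduli space, and height is lost near its base locus. We bound the loss by a factor independent of $p$, as follows. A Frobenius pullback carries a connection. In characteristic $0$, a family of connections on a fixed semistable bundle cannot degenerate to a connection on an unstable bundle. Noetherian induction on the moduli space over $\mathbb{Z}$ turns this qualitative fact into an inequality of degrees, valid on every curve in the moduli space in every large characteristic. Siu's inequality converts degrees into heights, and Northcott's argument concludes.

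For stable bundles, the characteristic $0$ statement is a case of Simpson's closedness conjecture \cite{simpson}. That conjecture was proved by Dimakis and Schulz \cite{ds} in rank two, and by Hu \cite{hu} in general using the determinant line bundle. We give a short algebraic proof of the version we need. The use of Siu's inequality to compare heights is borrowed from Habegger \cite{habegger}.

Section \ref{analogues} contains two analogues of Theorem \ref{intro_1}, for Galois invariant $\Fb$-local systems and for bundles which are infinitely divisible by Frobenius. We do not compute $p_{0}(g,n)$, and we leave open whether Theorem \ref{intro_1} holds for the remaining primes.

\subsection*{Notation and Convention}
\begin{enumerate}
\item Curves are smooth, projective and geometrically connected unless we say otherwise. The words semistable, stable and polystable refer to the bundle over an algebraic closure, and include the condition that the degree is $0$.
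\item $F$ denotes the absolute Frobenius of any scheme over $\mathbb{F}_{p}$. It commutes with all morphisms, so $F^{*}$ commutes with field extensions and with restriction to the fibers of a family.
\item A \emph{connection along $X$} on a bundle $\V$ over $X\times T$ is an $\OO_{T}$-linear connection $\V\rightarrow\V\otimes\Omega^{1}_{X}$. We write $\pi$ for the projection to $T$, and $\V_{t}$ for the fiber over $t\in T$.
\item Representations of \'etale fundamental groups are continuous with finite image. If $r$ is a matrix representation in characteristic $p$, then $r^{(p)}$ is obtained by raising all entries to the $p$-th power.
\item Let $k$ be finitely generated over $\mathbb{F}_{p}$, with field of constants $\mathbb{F}_{q}$. We write $k$ as a finite separable extension of $k_{0}=\mathbb{F}_{q}(t_{1},\dots,t_{s})$. The prime divisors of $\mathbb{P}^{s}$, weighted by degree, define a height $h\geq0$ on $\mathbb{P}^{N}(\kb)$. On a point whose coordinates are coprime polynomials it is the largest degree. We use the standard formalism of Weil heights \cite{lang}, and the \emph{Northcott property}: there are only finitely many points of bounded height and bounded degree over $k$.
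\end{enumerate}

\section{The main argument}\label{main}
Fix $g\geq2$ and $n\geq1$. Choose an affine scheme $H$ of finite type over $\mathbb{Z}$ and a family $\mathcal{X}\rightarrow H$ of curves of genus $g$, such that every curve of genus $g$ over a field $k$ is the fiber at a point of $H(k)$. A disjoint union of affine open sets covering the Hilbert scheme of smooth tricanonical curves will do. Let $\OO(1)$ be the relative canonical bundle, and put $\chi(m)=n(g-1)(2m-1)$.

We recall the moduli space of semistable bundles over $H$. There are integers $m_{1}>m_{0}>0$ and $a>0$, and a closed subscheme $M\subset\mathbb{P}^{N}_{H}$ with hyperplane bundle $\Theta$, having the two properties below. For a Noetherian $H$-scheme $S$ and a bundle $\E$ of rank $n$ on $\mathcal{X}_{S}$, put
\[\lambda(\E)=\big(\det R\pi_{*}\E(m_{1})\big)^{a\chi(m_{0})}\otimes\big(\det R\pi_{*}\E(m_{0})\big)^{-a\chi(m_{1})}.\]
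This line bundle on $S$ commutes with base change.
\begin{enumerate}
\item[(M1)] If the fibers of $\E$ are semistable, then $\E$ defines an $H$-morphism $[\E]:S\rightarrow M$, compatible with base change. For a curve $X$ over an algebraically closed field $\kappa$, the $\kappa$-points of the fiber $M_{X}$ are the S-equivalence classes of semistable bundles of rank $n$. Equivalently, they are the isomorphism classes of polystable bundles.
\item[(M2)] In the same situation there is an isomorphism $\tau_{\E}:\lambda(\E)\rightarrow[\E]^{*}\Theta$, compatible with base change and with isomorphisms of bundles.
\end{enumerate}
Both properties come from the construction of $M$ by geometric invariant theory over $\mathbb{Z}$; see Theorem 4.1 of \cite{langer}, together with \cite{seshadri} and Section 4.3 of \cite{hl}. Indeed, $M$ is the quotient by $\mathrm{SL}_{\chi(m_{0})}$ of the scheme $R$ parametrizing semistable bundles $\E$ with a basis of $H^{0}(\E(m_{0}))$, and a power of $\det\pi_{*}\E(m_{1})$ descends to $\Theta$. The second factor of $\lambda$ is $\mathrm{SL}$-equivariantly trivial on $R$, and it makes the scalars act trivially. Hence the descent isomorphism is $\GL$-equivariant, and (M2) follows by passing to the frame bundle of $\pi_{*}\E(m_{0})$.

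In a family of bundles the semistable locus is open. The polystable locus is constructible by Chevalley's theorem, because direct sums of stable bundles are parametrized by a scheme of finite type.

\begin{lem}\label{frob}
Let $X$ and $T$ be curves over an algebraically closed field of characteristic $p$, with $X$ of genus $g$. Let $\E$ be a bundle of rank $n$ on $X\times T$ with semistable fibers, and put $\V=F^{*}\E$. Then:
\begin{enumerate}
\item $\deg\lambda(\V)=p^{2}\deg\lambda(\E)$;
\item $\V$ has a connection along $X$;
\item the Harder--Narasimhan slopes of every closed fiber $\V_{t}$ are at least $-(n-1)(2g-2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\W$ be any bundle of rank $n$ on $X\times T$, and let $d$ be its degree on $\{\mathrm{pt}\}\times T$. By Grothendieck--Riemann--Roch, $\det R\pi_{*}\W(m)$ has degree $\ch_{2}(\W)+d\chi(m)/n$. Therefore
\[\deg\lambda(\W)=a\big(\chi(m_{0})-\chi(m_{1})\big)\ch_{2}(\W).\]
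Since $F^{*}$ multiplies $\ch_{2}$ by $p^{2}$, we get 1. The canonical connection on a Frobenius pullback gives 2.

Assertion 3 is well known \cite{sb}. Let $V_{1}\subset\dots\subset V_{l}=\V_{t}$ be the Harder--Narasimhan filtration, with slopes $\mu_{1}>\dots>\mu_{l}$. For $i<l$ the bundle $V_{i}$ has positive degree. As $\E_{t}$ is semistable, Cartier descent shows that $V_{i}$ is not preserved by the canonical connection. So the induced linear map $V_{i}\rightarrow(\V_{t}/V_{i})\otimes\Omega^{1}_{X}$ is nonzero, and $\mu_{i}\leq\mu_{i+1}+2g-2$. Finally $\mu_{1}\geq0$.
\end{proof}

\begin{lem}[Compare \cite{ds}, \cite{hu}]\label{closed}
Let $X$ be a curve over an algebraically closed field $\kappa$ of characteristic $0$, and let $E$ be a semistable bundle of rank $n$ on $X$. Let $T^{\circ}$ be a smooth connected curve, not necessarily projective. Let $\V$ be a bundle on $X\times T^{\circ}$ with a connection along $X$, whose generic fiber is isomorphic to $E\otimes\kappa(T^{\circ})$. Then every fiber of $\V$ is semistable.
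\end{lem}
\begin{proof}
Let $T$ be the smooth completion of $T^{\circ}$, and fix a closed point $t\in T^{\circ}$. Put $U_{2}=T\setminus\{t\}$. Choose a neighborhood $U_{1}\subset T^{\circ}$ of $t$ such that $\V$ is isomorphic to the constant family $E$ over $U_{12}=U_{1}\cap U_{2}$. Gluing $\V|_{X\times U_{1}}$ to the constant family over $U_{2}$ gives a bundle $\W$ on $X\times T$.

We first show that $\ch_{2}(\W)=0$. Write the Atiyah class of $\W$ as $\alpha_{X}+\alpha_{T}$, according to $\Omega^{1}_{X\times T}=\Omega^{1}_{X}\oplus\Omega^{1}_{T}$. The two components are the obstructions to connections along $X$ and along $T$. The image of $\ch_{2}(\W)$ in $H^{2}(X\times T,\Omega^{2})\cong\kappa$ is $\pm\mathrm{tr}(\alpha_{X}\cup\alpha_{T})$; see \cite{atiyah}.

The bundle $E$ has a connection, being a fiber of $\V$. So $\alpha_{X}$ vanishes on both $X\times U_{1}$ and $X\times U_{2}$. Hence $\alpha_{X}=\partial\beta$ for some $\beta\in H^{0}(X\times U_{12},\mathcal{E}nd(\W)\otimes\Omega^{1}_{X})$, where $\partial$ is the Mayer--Vietoris boundary. The class $\alpha_{T}$ vanishes on $X\times U_{2}$, where the family is constant. Thus
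\[\alpha_{X}\cup\alpha_{T}=\partial\big(\beta\cup\alpha_{T}|_{X\times U_{12}}\big)=0.\]
Since $\kappa$ has characteristic $0$, the rational number $\ch_{2}(\W)$ is zero.

By Faltings' criterion (Theorem I.2 of \cite{faltings}), a semistable bundle on a curve has no cohomology after tensoring with a suitable nonzero bundle. Choose such a bundle $B$ for $E\oplus E^{\vee}$. Then $\chi(X,B)=0$. Put $\mathcal{F}=(\W\oplus\W^{\vee})\otimes B$. As $c_{1}(\W\oplus\W^{\vee})=0$, Riemann--Roch gives
\[\chi(X\times T,\mathcal{F})=2n\,\chi(X,B)\chi(T,\OO_{T})+2\,\mathrm{rk}(B)\,\ch_{2}(\W)=0.\]
On the other hand $\pi_{*}\mathcal{F}=0$ and $R^{1}\pi_{*}\mathcal{F}$ has finite length. So $R^{1}\pi_{*}\mathcal{F}=0$, and $H^{1}(X,\V_{t}\otimes B)=0$ by base change. Since $\chi(X,\V_{t}\otimes B)=0$, also $H^{0}(X,\V_{t}\otimes B)=0$. A subbundle $V'\subset\V_{t}$ of positive degree would have $\chi(X,V'\otimes B)>0$, so there is none.
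\end{proof}

Let $X$ and $T$ be curves over an algebraically closed field of characteristic $p>0$, with $X$ a fiber of $\mathcal{X}\rightarrow H$. We call a bundle $\V$ of rank $n$ on $X\times T$ \emph{admissible} if its generic fiber is polystable and it has properties 2 and 3 of Lemma \ref{frob}. The classifying map of $\V$ is defined on a dense open subset of $T$, and it extends to a morphism $z_{\V}:T\rightarrow M$. If all fibers are semistable, then $\lambda(\V)\cong z_{\V}^{*}\Theta$. The next proposition controls the contribution of the unstable fibers.

\begin{prop}\label{key}
There are positive integers $p_{1}$ and $C_{1}$, depending only on $g$ and $n$, such that every admissible bundle $\V$ in characteristic $p\geq p_{1}$ satisfies
\[\deg\lambda(\V)\leq C_{1}\deg z_{\V}^{*}\Theta.\]
\end{prop}
\begin{proof}
\emph{Step 1: a parameter scheme.} By the bound on slopes, there is an $m$ depending only on $g$ and $n$ such that each $\V_{t}(m)$ is globally generated and has no $H^{1}$. In the Quot scheme of $\mathcal{X}/H$, take the open subscheme of locally free quotients of $\OO(-m)^{\chi(m)}$ of rank $n$ and degree $0$. Let $P$ be the scheme of relative connections on the universal quotient, that is, of splittings of its Atiyah sequence. Then $P$ is of finite type over $H$, and $\mathcal{X}_{P}$ carries a bundle $\U$ with a relative connection. Let $P^{ss}\subset P$ be the open set where $\U$ is semistable.

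If $\V$ is admissible and $t\in T$ is a closed point, a basis of the stalk of $\pi_{*}\V(m)$ at $t$ defines an $H$-morphism
\[u_{t}:\mathrm{Spec}\,\OO_{T,t}\rightarrow P\quad\text{with}\quad u_{t}^{*}\U\cong\V.\]

\emph{Step 2: the induction.} We show that for every closed subset $\Sigma\subset M$ there are constants $p_{1}$ and $C_{1}$ which work for all admissible $\V$ with $z_{\V}(T)\subset\Sigma$. By Noetherian induction we may assume this for all proper closed subsets of $\Sigma$. Since $T$ is irreducible and $\deg z_{\V}^{*}\Theta\geq0$, we may assume that $\Sigma$ is irreducible. Give $\Sigma$ its reduced structure, and let $\eta$ be its generic point. If $\eta$ has positive characteristic, any larger $p_{1}$ makes the assertion empty. So assume that $\eta$ has characteristic $0$.

Let $W\subset P\times_{H}\Sigma$ be the set of points of the graph of $[\U]:P^{ss}\rightarrow M$ which lie over $\Sigma$ and at which $\U$ is polystable. This set is constructible. Let $Z$ be its closure in $P\times_{H}\Sigma$, with the reduced structure, and let $Z^{ss}\subset Z$ be the preimage of $P^{ss}$. The graph is closed in $P^{ss}\times_{H}M$, so it contains $Z^{ss}$. Thus (M2) gives a section $\tau$ of $\lambda(\U)^{-1}\otimes\Theta$ over $Z^{ss}$.

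\emph{Step 3: the fiber of $Z$ over $\eta$ lies in $Z^{ss}$.} Let $\kappa$ be an algebraic closure of the residue field of $\eta$. The resulting $\kappa$-point of $M$ is a curve $X$ over $\kappa$ with a polystable bundle $E$. Since $W$ is constructible and $\eta$ is generic, the geometric fiber $Z_{\kappa}$ is the closure of $W_{\kappa}$. At every point of $W_{\kappa}$, the bundle $\U$ is geometrically isomorphic to $E$ by (M1).

Let $w$ be a closed point of $Z_{\kappa}$ outside $W_{\kappa}$. Choose a smooth connected curve $T^{\circ}\rightarrow Z_{\kappa}$ whose image contains $w$ and whose generic point maps to $W_{\kappa}$. After replacing $T^{\circ}$ by a finite cover, the generic fiber of the pullback of $\U$ is isomorphic to $E\otimes\kappa(T^{\circ})$. By Lemma \ref{closed}, $\U$ is semistable at $w$. This proves the claim.

\emph{Step 4: conclusion.} By Step 3 and Chevalley's theorem, the image of $Z\setminus Z^{ss}$ is not dense in $\Sigma$. As $\Theta$ is ample, some nonzero section $s\in H^{0}(\Sigma,\Theta^{b})$ with $b>0$ vanishes on this image. Then $\tau$ is defined wherever $s\neq0$. Hence, for some $e\geq0$, the section $s^{e}\tau$ extends from that open set to
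\[\sigma\in H^{0}\big(Z,\lambda(\U)^{-1}\otimes\Theta^{1+be}\big).\]

Now let $\V$ be admissible, put $z=z_{\V}$, and suppose that $z(T)\subset\Sigma$. If $z^{*}s=0$, the induction hypothesis for the zero set of $s$ applies. Otherwise $(z^{*}s)^{e}\tau_{\V}$ is a nonzero rational section of $\lambda(\V)^{-1}\otimes z^{*}\Theta^{1+be}$ on $T$. We claim that it has no poles.

Let $t$ be a closed point. The morphism $(u_{t},z):\mathrm{Spec}\,\OO_{T,t}\rightarrow P\times_{H}\Sigma$ sends the generic point into $W$, so it factors through $Z$. By the compatibilities in (M2), our rational section is the pullback of $\sigma$. It is therefore regular at $t$. We conclude that $\deg\lambda(\V)\leq(1+be)\deg z^{*}\Theta$, and $b$ and $e$ depend only on $\Sigma$.
\end{proof}

Let $X$ be a curve of genus $g$ over an algebraically closed field $\kappa$ of characteristic $p$. Consider the Frobenius pullback of the universal semistable bundle on $X\times R_{X}$, and let $R'\subset R_{X}$ be the constructible set over which it is polystable. The two classifying maps send $R'$ onto a constructible set
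\[\Gamma\subset M_{X}\times M_{X}.\]
The $\kappa$-points of $\Gamma$ are the pairs $([\E],[F^{*}\E])$ with $F^{*}\E$ polystable. Note that such an $\E$ is automatically semistable.

\begin{prop}\label{curves}
Assume $p\geq p_{1}$. Let $T$ be a curve over $\kappa$, and let $(y,z):T\rightarrow M_{X}\times M_{X}$ be a morphism sending the generic point into $\Gamma$. Then
\[p^{2}\deg y^{*}\Theta\leq C_{1}\deg z^{*}\Theta.\]
\end{prop}
\begin{proof}
Replacing $T$ by a finite cover multiplies both sides by the same number. So we may assume that the generic point lifts to $R'$. This gives a semistable bundle on $X_{\kappa(T)}$ whose Frobenius pullback is polystable. By Langton's theorem \cite{langton} it extends to a bundle $\E$ on $X\times T$ with all fibers semistable. Then $[\E]=y$, so $\deg\lambda(\E)=\deg y^{*}\Theta$. By Lemma \ref{frob}, the bundle $\V=F^{*}\E$ is admissible and $\deg\lambda(\V)=p^{2}\deg y^{*}\Theta$. Since $z_{\V}=z$, Proposition \ref{key} gives the result.
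\end{proof}

From now on we put
\[C=NC_{1}+1,\qquad p_{0}(g,n)=\max(p_{1},C+1).\]
For a curve $X$ of genus $g$ over a finitely generated field $k$, and a semistable bundle $\E$ of rank $n$ on $X_{\kb}$, we write $h(\E)$ for the height of $[\E]\in M_{X}(\kb)\subset\mathbb{P}^{N}(\kb)$.

\begin{thm}\label{height_thm}
Let $X$ be a curve of genus $g$ over a finitely generated field $k$ of characteristic $p\geq p_{0}(g,n)$. There is a constant $c$ such that
\[p^{2}h(\E)\leq C\,h(F^{*}\E)+c\]
for all bundles $\E$ of rank $n$ on $X_{\kb}$ with $F^{*}\E$ polystable.
\end{thm}
\begin{proof}
We work over $\kb$. We show by Noetherian induction that, for every closed $Z\subset M_{X}\times M_{X}$, the function $Ch(z)-p^{2}h(y)$ is bounded below on the $\kb$-points $(y,z)$ of $Z\cap\Gamma$. We may assume that $Z$ is integral of dimension $d\geq1$ and that $Z\cap\Gamma$ is dense in $Z$. Then $\Gamma$ contains a dense open subset $Z^{\circ}$ of $Z$. Let $L_{1}$ and $L_{2}$ be the pullbacks of $\Theta$ to $Z$ under the two projections. They are globally generated, and $L_{1}\otimes L_{2}$ is ample. By Proposition \ref{curves}, every integral curve $T\subset Z$ meeting $Z^{\circ}$, singular or not, satisfies
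\begin{equation}\label{ineq}p^{2}(L_{1}\cdot T)\leq C_{1}(L_{2}\cdot T).\end{equation}
In particular the second projection contracts no such curve. It is therefore generically finite on $Z$, so $(L_{2}^{d})>0$ and $d\leq N$.

Intersect $d-1$ general members of the linear system of $L_{2}$. The intersection has pure dimension one, and it meets $Z\setminus Z^{\circ}$ in a finite set. So \eqref{ineq} applies to each of its components, and
\[d\,p^{2}(L_{1}\cdot L_{2}^{d-1})\leq dC_{1}(L_{2}^{d})<C(L_{2}^{d}).\]
Siu's inequality says that if $A$ and $B$ are nef on an integral projective variety of dimension $d$, and $(A^{d})>d(A^{d-1}\cdot B)$, then $A\otimes B^{-1}$ is big. See Theorem 2.2.15 of \cite{lazarsfeld}, whose proof is valid in every characteristic. We take $A=L_{2}^{C}$ and $B=L_{1}^{p^{2}}$, and find that a positive power of $A\otimes B^{-1}$ has a nonzero section. Outside the zero set of this section, $Ch(z)-p^{2}h(y)$ is bounded below. On the zero set the induction hypothesis applies.
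\end{proof}

We now turn to representations. Let $X$ be a smooth projective variety over an algebraically closed field $\kappa$ of characteristic $p$. A representation $r:\pi_{1}^{et}(X)\rightarrow\GL_{n}(\kappa)$ factors through the group of a finite \'etale Galois cover $Y\rightarrow X$. It defines a descent datum on $\OO_{Y}^{n}$, and so a bundle $\E(r)$ on $X$. Every \'etale trivializable bundle arises in this way. The following facts are standard; see \cite{ls} for the first two.

\begin{lem}\label{reps}
\begin{enumerate}
\item The functor $r\mapsto\E(r)$ is exact and fully faithful, and $F^{*}\E(r)\cong\E(r^{(p)})$.
\item If $X$ is a curve, then $\E(r)$ is semistable. If moreover $r$ is semisimple, then $\E(r)$ is polystable and $F^{f*}\E(r)\cong\E(r)$ for some $f>0$.
\item Let $\mathcal{G}\subset\GL_{n}$ be a finite subgroup scheme, and let $\E$ be the bundle associated to a pointed $\mathcal{G}$-torsor $\mathcal{P}$ on $X$. Let $r:\pi_{1}^{et}(X)\rightarrow\mathcal{G}(\kappa)\subset\GL_{n}(\kappa)$ be the monodromy of the \'etale torsor $\mathcal{P}/\mathcal{G}^{0}$. Then $F^{j*}\E\cong\E(r^{(p^{j})})$ for all large $j$.
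\end{enumerate}
\end{lem}
\begin{proof}
Exactness is clear, and full faithfulness follows from $H^{0}(Y,\OO_{Y})=\kappa$. Pullback by $F$ raises the entries of transition matrices to the $p$-th power. This proves 1.

On a curve, a subbundle of $\OO_{Y}^{n}$ of non-negative degree is constant. So the subbundles of $\E(r)$ of non-negative degree all come from subrepresentations. Hence $\E(r)$ is semistable, and it is stable when $r$ is irreducible. A semisimple representation of a finite group over $\kappa$ is conjugate to one over some $\mathbb{F}_{p^{f}}$. This proves 2.

The bundle $F^{j*}\E$ is associated to $\mathcal{P}$ through the homomorphism $\mathcal{G}\rightarrow\GL_{n}$ which raises entries to the power $p^{j}$. For large $j$ this homomorphism kills $\mathcal{G}^{0}$, so it factors through the constant group $\mathcal{G}/\mathcal{G}^{0}=\mathcal{G}(\kappa)$. This proves 3.
\end{proof}

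\begin{cor}\label{bounded}
Let $X$ and $k$ be as in Theorem \ref{height_thm}.
\begin{enumerate}
\item The bundles $\E(r)$, for $r:\pi_{1}^{et}(X_{\kb})\rightarrow\GL_{n}(\kb)$, have bounded height.
\item For each $d$, there are only finitely many isomorphism classes of semisimple $r$ such that $[\E(r)]$ has degree at most $d$ over $k$.
\end{enumerate}
\end{cor}
\begin{proof}
Semisimplifying $r$ does not change $[\E(r)]$, so we may assume that $r$ is semisimple. By Lemma \ref{reps}, the bundles $F^{j*}\E(r)$ for $j\geq0$ are polystable and fall into finitely many isomorphism classes. Let $h_{\max}$ be the largest of their heights. Theorem \ref{height_thm} gives $p^{2}h_{\max}\leq Ch_{\max}+c$. Hence $h(\E(r))\leq c/(p^{2}-C)$, which is 1. A semisimple $r$ is determined by $[\E(r)]$, so 2 follows from the Northcott property.
\end{proof}

\begin{cor}\label{main_cor}
Let $k$ be a finitely generated field of characteristic $p\geq p_{0}(g,n)$. Let $(X,x)$ be a pointed geometrically connected smooth projective variety over $k$ with a generating curve of genus $g$. There is a finite \'etale quotient $\mathcal{Q}$ of $\pi_{1}^{N}(X,x)$, with associated torsor $Y\rightarrow X$, such that:
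\begin{enumerate}
\item every representation of $\pi_{1}^{N}(X,x)^{et}$ of rank $n$ factors through $\mathcal{Q}$, and the semisimple ones fall into finitely many isomorphism classes;
\item for every essentially finite bundle $\E$ of rank $n$ on $X$, some $F^{j*}\E$ is trivial on $Y$.
\end{enumerate}
\end{cor}
\begin{proof}
The generating curve is defined over a finite extension $k'$ of $k$. Write it as $\phi:D\rightarrow X_{k'}$, and put $\Delta=\pi_{1}^{et}(D_{\kb})$. The group $\Delta$ is topologically finitely generated \cite{sga1}, and so is its quotient $\pi_{1}^{et}(X_{\kb})$.

By Corollary \ref{bounded}, only finitely many semisimple representations $s$ of $\Delta$ of rank $n$ satisfy $[\E(s)]\in M_{D}(k')$. Let $\Delta_{0}$ be the intersection of their kernels. Define $\Delta_{i+1}$ to be the closure of $[\Delta_{i},\Delta_{i}]\Delta_{i}^{p}$. By finite generation, every $\Delta_{i}$ is open in $\Delta$.

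Let $\E$ be an essentially finite bundle of rank $n$ on $X$. Take $r$ and $j$ for $\E_{\kb}$ as in part 3 of Lemma \ref{reps}, and let $r'$ be the pullback of $r^{(p^{j})}$ to $\Delta$. The bundle $\E(r')$ descends to the bundle $\phi^{*}F^{j*}\E_{k'}$ on $D$, so its moduli point is $k'$-rational. Hence $\Delta_{0}$ acts trivially on the semisimplification of $r'$. In a suitable basis, $r'(\Delta_{0})$ therefore consists of upper unitriangular matrices. By induction on $i$, the matrices in $r'(\Delta_{i})$ vanish on the first $i$ superdiagonals. So $r'$ kills $\Delta_{n-1}$. Since $\phi$ is surjective on fundamental groups, the image of $r$ has order at most $[\Delta:\Delta_{n-1}]$. This bound is independent of $\E$.

Let $\Pi$ be the intersection of the open normal subgroups of $\pi_{1}^{et}(X_{\kb},x_{\kb})$ of index at most $[\Delta:\Delta_{n-1}]$. It is open and characteristic, and it lies in the kernel of every $r$ as above. The group scheme $\pi_{1}^{N}(X,x)^{et}$ is $\pi_{1}^{et}(X_{\kb},x_{\kb})$ with the Galois action defined by $x$. So the quotient by $\Pi$ is a finite \'etale group scheme $\mathcal{Q}$ over $k$, and its torsor $Y$ is geometrically connected.

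If $\E$ comes from a representation of $\pi_{1}^{N}(X,x)^{et}$, then $r$ is that representation on $\kb$-points. So the representation factors through $\mathcal{Q}$. The representations of $\mathcal{Q}$ are the modules over a finite dimensional algebra, which has only finitely many simple modules. This proves 1.

For a general $\E$, the bundle $F^{j*}\E_{\kb}\cong\E(r^{(p^{j})})$ is trivial on $Y_{\kb}$. Since global sections commute with field extensions, $F^{j*}\E$ is trivial on $Y$. This proves 2.
\end{proof}

\begin{rmk}
On a curve, the argument also reaches bundles with non-reduced monodromy. In the setting of Theorem \ref{height_thm}, there are only finitely many essentially finite bundles $\E$ of rank $n$ on $X$ such that $F^{j*}\E$ is polystable for all $j\geq0$. Indeed, the sequence $F^{j*}\E_{\kb}$ is eventually periodic by Lemma \ref{reps}, so the proof of Corollary \ref{bounded} bounds $h(\E)$. The point $[\E]\in M_{X}(k)$ determines $\E_{\kb}$, which determines $\E$ by the Krull--Schmidt theorem.
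\end{rmk}

\section{Analogues for local systems and $F$-divided bundles}\label{analogues}
Instead of asking that the bundle $\E(r)$ be defined over $k$, one may ask that the representation $r$ be invariant under the outer action of $\mathrm{Gal}(k^{s}/k)$ on $\pi_{1}^{et}(X_{\kb})$. This holds, for example, when $r$ extends to $\pi_{1}^{et}(X)$. The two conditions are different, because the Galois action on bundles also moves the coefficients of $r$.

\begin{thm}\label{betti}
Let $X$ and $k$ be as in Corollary \ref{main_cor}. Then $\mathrm{Gal}(k^{s}/k)$ fixes only finitely many isomorphism classes of semisimple representations $\pi_{1}^{et}(X_{\kb})\rightarrow\GL_{n}(\Fb)$.
\end{thm}
\begin{proof}
After a finite extension of $k$ we may replace $X$ by its generating curve. Let $\mathbb{F}_{q}$, with $q=p^{e}$, be the field of constants of $k$. Fix $\sigma\in\mathrm{Gal}(k^{s}/k)$ inducing the $q$-th power map on $\Fb$.

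Let $r$ be semisimple and invariant. The bundle $\E(r)$ is defined over $k^{s}$. Its conjugate by $\gamma\in\mathrm{Gal}(k^{s}/k)$ is obtained by conjugating both the cover and the matrix entries. By invariance of $r$, this conjugate is isomorphic to $\E(\gamma\circ r)$. Hence
\begin{equation}\label{galois}[\E(r)]\in M_{X}(k\Fb),\qquad\sigma[\E(r)]=[F^{e*}\E(r)].\end{equation}

These points have bounded height by Corollary \ref{bounded}. Expand their affine coordinates in a fixed basis of $k$ over $k_{0}$. The coefficients lie in $\Fb(t_{1},\dots,t_{s})$. They are traces against the dual basis, so they have bounded height, that is, bounded degree. Clearing denominators, we find a finite dimensional $\mathbb{F}_{q}$-subspace $L\subset k$ such that each of our points has homogeneous coordinates in $L\otimes\Fb$.

Let $A$ be the affine space $L^{N+1}$ over $\mathbb{F}_{q}$, and let $\mathrm{Fr}:A\rightarrow A$ be its $q$-power Frobenius morphism. Multiplication $L\otimes k\rightarrow k$ defines a rational map $\psi:A_{k}\dashrightarrow\mathbb{P}^{N}_{k}$. Each $[\E(r)]$ equals $\psi(v)$ for some $v\in A(\Fb)$, and $\sigma\psi(v)=\psi(\mathrm{Fr}\,v)$. By \eqref{galois}, there are points $z_{0},\dots,z_{e}$ of $M_{X}$ with
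\begin{equation}\label{chain}z_{0}=\psi(v),\qquad z_{e}=\psi(\mathrm{Fr}\,v),\qquad(z_{i},z_{i+1})\in\Gamma\ \text{ for }0\leq i<e.\end{equation}

Suppose that there are infinitely many classes $r$, and choose one $v$ for each. An infinite subset of these points is dense in some irreducible subvariety $A'\subset A_{\Fb}$. The existence of a chain \eqref{chain} is a constructible condition on a point of $A'_{\kb}$, so it holds on a dense open subset. Choose two of our points in this open subset. Join them by an integral curve $T_{0}\subset A'$ defined over $\Fb$, which may be affine and singular. Then $\psi$ is not constant on $T_{0}$. Let $\delta>0$ be the degree of the pullback of $\OO(1)$ under $\psi$ to the smooth projective model of $T_{0,\kb}$.

The morphism $\mathrm{Fr}$ maps $T_{0}$ onto $\sigma(T_{0})$ with degree $q$. Since $\psi$ is defined over $k$, it also has degree $\delta$ on $\sigma(T_{0})$. So $\psi\circ\mathrm{Fr}$ has degree $q\delta$ on $T_{0}$.

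On the other hand, a chain \eqref{chain} exists over a finite extension of the function field of $T_{0,\kb}$. Applying Proposition \ref{curves} to each of its $e$ links gives $p^{2e}\delta\leq C_{1}^{e}\,q\delta$. Hence $p\leq C_{1}$, which contradicts $p\geq p_{0}(g,n)$.
\end{proof}

\begin{rmk}
For a curve over a finite field, Theorem \ref{betti} concerns the unramified equal characteristic case of the finiteness conjecture of Moon and Taguchi \cite{mt}. Luo and Xu \cite{lx} proved that case for representations which lift to characteristic $0$. For every $p$ they also constructed a curve on which it fails in rank two; compare Laszlo's earlier example in characteristic $2$ \cite{laszlo}. So the hypothesis on $p$ cannot be removed from Theorem \ref{betti}, and there the bound must depend on $g$.
\end{rmk}

On an abelian variety over a finitely generated field, a rational point which is infinitely $p$-divisible in the group of rational points is torsion. Our last result is the counterpart for vector bundles. The first step of its proof follows Esnault and Mehta \cite{em}.

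\begin{cor}
Let $X$ and $k$ be as in Theorem \ref{height_thm}. Let $\E_{0},\E_{1},\dots$ be bundles of rank $n$ on $X$ with $F^{*}\E_{j+1}\cong\E_{j}$ for all $j$. Then $\E_{0}$ becomes an iterated extension of trivial bundles on a finite \'etale cover of $X_{\kb}$.
\end{cor}
\begin{proof}
The degree of $\E_{0}$ is divisible by every power of $p$, so all $\E_{j}$ have degree $0$. Over $\kb$ we have $\mu_{\max}(\E_{j})\leq p^{-j}\mu_{\max}(\E_{0})$, so $\E_{j}$ is semistable for large $j$. In this range, $F^{*}$ takes a Jordan--H\"older filtration of $\E_{j+1}$ to a filtration of $\E_{j}$ by subbundles of degree $0$. The number of stable factors of $\E_{j}$ is therefore non-increasing, and it is constant for $j\geq j_{0}$, say. For such $j$, the associated polystable bundles satisfy $F^{*}\mathrm{gr}\,\E_{j+1}\cong\mathrm{gr}\,\E_{j}$.

Theorem \ref{height_thm} now gives $p^{2}h(\E_{j+1})\leq Ch(\E_{j})+c$ for $j\geq j_{0}$. So the points $[\E_{j}]\in M_{X}(k)$ have bounded height, and two of them coincide. Thus some $\mathrm{gr}\,\E_{j}$ is isomorphic to its pullback by a positive power of $F$. By the theorem of Lange and Stuhler (Satz 1.4 of \cite{ls}), such a bundle is trivial on a finite \'etale cover. On that cover $\E_{j}$ is an iterated extension of trivial bundles, and so is $\E_{0}=F^{j*}\E_{j}$.
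\end{proof}

\end{document}
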